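\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zb}{\bar z}
\newcommand{\loc}{\mathrm{loc}}

\title[An elementary proof of the planar $C^{p'}$ estimate]
{An elementary proof of the $C^{p'}$-regularity conjecture in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ara\'ujo, Teixeira
and Urbano that planar solutions of the $p$-Poisson equation, with $p>2$ and
a bounded source, are locally of class $C^{p'}=C^{1,\frac{1}{p-1}}$. The
proof uses no prior regularity theory, no compactness argument and no
distinction between critical and non-critical points. The gain that makes
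the endpoint exponent attainable comes from a single Fourier coefficient.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the optimal interior regularity of weak solutions of
\begin{equation}\label{eq}
  -\Delta_p u:=-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)
  =f\in L^\infty(B_1),\qquad p>2 .
\end{equation}
For $p=2$, a bounded source gives a gradient that is H\"older continuous with
every exponent below one, but not always Lipschitz. For $p>2$, the gradient is
H\"older continuous with some small exponent \cite{DiB,Tol}. With
$p'=p/(p-1)$, the function $|x|^{p'}$ has constant $p$-Laplacian, so no
exponent above
\[
  \alpha:=\frac1{p-1}=p'-1
\]
is possible. The \emph{$C^{p'}$-regularity conjecture} asserts that $\alpha$
is attained. In higher dimensions, recent preprints treat $p$ close to $2$
\cite{Lee} and $p$ large \cite{MWZ1}. In the plane, the conjecture was settled
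by Ara\'ujo, Teixeira and Urbano \cite{ATU}, whose theorem we prove again.

\begin{theorem}\label{main}
Let $p>2$, $B_1\subset\R^2$ and $f\in L^\infty(B_1)$. Every weak solution
$u\in W^{1,p}(B_1)$ of \eqref{eq} belongs to
$C^{p'}(B_{1/2})=C^{1,\alpha}(B_{1/2})$, and
\[
  \|u\|_{C^{p'}(B_{1/2})}\le
  C_p\Big(\|f\|_{L^\infty(B_1)}^{\frac1{p-1}}+\|u\|_{L^p(B_1)}\Big).
\]
\end{theorem}

Lindgren and Lindqvist \cite{LL} obtained every exponent below $\alpha$. The
proof of the endpoint in \cite{ATU} starts from the quasiregularity of the
complex gradient of a $p$-harmonic function \cite{BI}, and from the theorem of
Baernstein and Kovalev \cite{BK}, which then gives a H\"older exponent larger
than $\alpha$. This gain is transferred to \eqref{eq} by a compactness argument
based on \cite{DiB,Tol}, an iteration where the gradient is small, and
uniformly elliptic theory where it is large. Sobral, Teixeira and Urbano
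\cite{STU} derive the gain instead from the theorem of Iwaniec and Manfredi
\cite{IM}, and Ma, Wang and Zhu \cite{MWZ2} show that such a gain is equivalent
to the conjecture. Da Silva \cite{dS} has published a proof of the planar
conjecture by a priori estimates. We have not had access to its text, and make
no claim about how far the two arguments overlap.

None of these results is used below. We compare $u$, in each disc, with a
function $h$ about which we retain only the inequality
\begin{equation}\label{qr}
  |h_{z\zb}|\le k\,|h_{zz}|,\qquad k:=\frac{p-2}{p}\in(0,1).
\end{equation}
Unlike the $p$-Laplace equation, \eqref{qr} survives the subtraction of affine
functions. It therefore gives a decay estimate for the oscillation of
$\nabla h$ in which the size of $\nabla h$ plays no role, and one iteration
covers all points at once. Morrey's classical argument \cite{Mor} gives decay
with exponent $\frac{1-k}{1+k}$, which is exactly $\alpha$ and just fails to
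suffice. To beat it, we observe that only the first Fourier coefficient of
$h_z$ on a circle needs a better bound, and that it has one because
$h_{z\zb}$ is real.

The idea of improving Morrey's argument through Fourier series and the reality
of $h_{z\zb}$ is due to Baernstein and Kovalev. Proposition \ref{decay} is a
weak form of their theorem, with a shorter proof that gives up their value of
the exponent. For $p$-harmonic functions, a decay estimate of the same form was
deduced from \cite{ATU,BK} by Balci, Diening and Weimar \cite[Section 2.4]{BDW},
in their study of the flux $|\nabla u|^{p-2}\nabla u$. The passage to
\eqref{qr} is the computation of \cite{BI}. Comparison followed by iteration of
mean oscillations is Campanato's method \cite{Cam}, long used for the
$p$-Laplacian (see, e.g., \cite{DM}). What is offered here is the short proof
of the gain and the reduction of the whole theorem to these few steps. The only
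facts taken for granted are the direct method, Parseval's identity, and the
basic properties of Sobolev spaces (mollification, difference quotients, the
chain rule, and the Poincar\'e and Sobolev inequalities; see
\cite[Chapter 7]{GT}).

Section \ref{s:decay} contains the decay estimate, Section \ref{s:repl}
constructs $h$, and Section \ref{s:iter} concludes the proof.

Constants denoted by $C$ or $C_j$ depend only on $p$. For a disc $B$, we let
$\lambda B$ be the concentric disc with $\lambda$ times the radius, and set
\[
  \|g\|_B:=\Big(\frac1{|B|}\int_B|g|^2\Big)^{1/2},\qquad
  \omega(v,B):=\min_{q\in\R^2}\|\nabla v-q\|_B .
\]
The minimum is attained at the mean of $\nabla v$ over $B$, and
$\omega(\cdot,B)$ is a seminorm.

\section{Planar regularity for quasiregular gradients}\label{s:decay}

We write $z=x_1+ix_2$, $\partial_z=\frac12(\partial_1-i\partial_2)$ and
$\partial_{\zb}=\frac12(\partial_1+i\partial_2)$. For real-valued $h$,
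\[
  h_{z\zb}=\tfrac14\Delta h\ \text{ is real},\qquad
  |D^2h|^2=8\big(|h_{zz}|^2+|h_{z\zb}|^2\big).
\]
We say that a real-valued $h\in W^{1,2}(B)\cap W^{2,2}_\loc(B)$ has a
\emph{quasiregular gradient} in the disc $B$ if \eqref{qr} holds a.e.\ in $B$.
The first lemma does not require this property.

\begin{lemma}\label{circle}
Let $h\in W^{2,2}_\loc(B_1)$ be real-valued. Denote by $P(r)$ and $Q(r)$ the
norms of $h_{zz}(re^{i\theta})$ and $h_{z\zb}(re^{i\theta})$ in
$L^2(d\theta/2\pi)$. Then, for a.e.\ $r\in(0,1)$,
\begin{equation}\label{iso}
  E(r):=\int_{B_r}\big(|h_{zz}|^2-|h_{z\zb}|^2\big)
  \le\frac{\pi r^2}{2}\Big[(P+Q)^2+\Big(P+\frac{Q}{\sqrt2}\Big)^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ is smooth. Indeed, along a subsequence, the second
derivatives of its mollifications converge in $L^2(B_r)$ and in
$L^2(\partial B_r)$, for a.e.\ $r$.

Put $\phi=h_z$ and expand
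$\phi(re^{i\theta})=\sum_{n\in\mathbb Z}c_ne^{in\theta}$. The integrand of $E$
is the Jacobian of $\phi$. By Green's formula, and because $2n\le n^2$ for every
integer $n\neq1$,
\begin{equation}\label{area}
  E(r)=\frac1{2i}\int_0^{2\pi}\bar\phi\,\phi_\theta\,d\theta
  =\pi\sum n|c_n|^2\le\frac\pi2\Big(\sum n^2|c_n|^2+|c_1|^2\Big).
\end{equation}
The identity $\phi_\theta=i(z\phi_z-\zb\phi_{\zb})$ reads
\[
  \sum nc_ne^{in\theta}=r\big(e^{i\theta}h_{zz}-e^{-i\theta}h_{z\zb}\big).
\]
Hence $\sum n^2|c_n|^2\le r^2(P+Q)^2$, by Parseval's identity, and
\[
  c_1=\frac r{2\pi}\int_0^{2\pi}
  \big(h_{zz}-e^{-2i\theta}h_{z\zb}\big)\,d\theta .
\]
As $h_{z\zb}$ is real, its Fourier coefficients of orders $2$ and $-2$ have the
same modulus, so this modulus is at most $Q/\sqrt2$. Thus
$|c_1|\le r(P+Q/\sqrt2)$, and \eqref{area} gives \eqref{iso}.
\end{proof}

The factor $1/\sqrt2$ is the entire gain over Morrey's argument. Since $k>0$,
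it yields the strict inequality
\begin{equation}\label{gap}
  \beta:=\frac{2(1-k^2)}{(1+k)^2+(1+k/\sqrt2)^2}
  >\frac{1-k}{1+k}=\alpha .
\end{equation}

\begin{proposition}\label{decay}
If $h$ has a quasiregular gradient in a disc $B$, then
\[
  \omega(h,\lambda B)\le C_1\lambda^\beta\,\omega(h,B),
  \qquad 0<\lambda\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
By scaling, let $B=B_1$. Subtracting an affine function, which does not affect
\eqref{qr}, we may assume that $\omega(h,B_1)=\|\nabla h\|_{B_1}$.

For a.e.\ $r$ we have $Q\le kP$, and so
$E'(r)=2\pi r(P^2-Q^2)\ge2\pi r(1-k^2)P^2$. Together with \eqref{iso}, this
gives $2\beta E(r)\le rE'(r)$. As $E$ is locally absolutely continuous,
$r^{-2\beta}E(r)$ is nondecreasing. By Poincar\'e's inequality and \eqref{qr},
\begin{equation}\label{mono}
  \omega(h,B_\lambda)^2\le C\int_{B_\lambda}|D^2h|^2\le CE(\lambda)
  \le C\lambda^{2\beta}E(1/2)\le C\lambda^{2\beta}\int_{B_{1/2}}|h_{zz}|^2 .
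\end{equation}
To bound the last integral, fix a real $\eta\in C_c^\infty(B_1)$ equal to $1$
in $B_{1/2}$. The function $\psi=\eta h_z$ has compact support, so its Jacobian
has integral zero; that is, $\|\psi_z\|_{B_1}=\|\psi_{\zb}\|_{B_1}$. Therefore
\[
  \|\eta h_{zz}\|_{B_1}\le\|\eta h_{z\zb}\|_{B_1}+C\|h_z\|_{B_1}
  \le k\|\eta h_{zz}\|_{B_1}+C\,\omega(h,B_1).
\]
Since $k<1$, we get $\|\eta h_{zz}\|_{B_1}\le C\,\omega(h,B_1)$, which we
insert in \eqref{mono}.
\end{proof}

\section{Existence of quasiregular replacements}\label{s:repl}

We now show that, in a disc of radius $r$, the gradient of a solution lies
within $Cr^\alpha$ of a quasiregular gradient. The replacement solves
$\Delta_ph+\varepsilon\Delta h=0$. The extra term provides second derivatives,
and there is no need to let $\varepsilon$ tend to zero. We use the standard
inequality
\begin{equation}\label{vec}
  \big(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big)\cdot(\xi-\zeta)
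  \ge2^{1-p}|\xi-\zeta|^p,\qquad \xi,\zeta\in\R^2,
\end{equation}
which holds because twice its left side equals
\[
  \big(|\xi|^{p-2}+|\zeta|^{p-2}\big)|\xi-\zeta|^2
  +\big(|\xi|^{p-2}-|\zeta|^{p-2}\big)\big(|\xi|^2-|\zeta|^2\big).
\]

\begin{lemma}\label{repl}
Let $u\in W^{1,p}(B_1)$ be a weak solution of \eqref{eq}, with
$\|f\|_\infty\le1$. In every disc $B\subset B_1$ of radius $r$ there is a
function $h$ with a quasiregular gradient such that
\begin{equation}\label{close}
  \|\nabla u-\nabla h\|_B\le Cr^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon\|\nabla u\|_B\le r$, and let $h$
minimize $\int_B\big(\frac1p|\nabla h|^p+\frac\varepsilon2|\nabla h|^2\big)$ in
$u+W^{1,p}_0(B)$. Then, weakly in $B$,
\begin{equation}\label{reg}
  \operatorname{div}A(\nabla h)=0,\qquad
  A(\xi):=\big(|\xi|^{p-2}+\varepsilon\big)\xi .
\end{equation}

\emph{The distance to $u$.} Test \eqref{eq} and \eqref{reg} with $w=u-h$ and
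subtract. By \eqref{vec}, and since
$\nabla h\cdot\nabla w\le\nabla u\cdot\nabla w$,
\[
  2^{1-p}\int_B|\nabla w|^p\le
  \int_B\big(fw+\varepsilon\nabla u\cdot\nabla w\big).
\]
Dividing by $|B|$ and using the inequalities of H\"older and Poincar\'e, we find
\[
  2^{1-p}\|\nabla w\|_B^p\le
  \|f\|_B\|w\|_B+\varepsilon\|\nabla u\|_B\|\nabla w\|_B
  \le Cr\|\nabla w\|_B ,
\]
which gives \eqref{close}.

\emph{Second derivatives.} The field $A$ is $C^1$, and $DA$ is symmetric, with
\[
  \varepsilon I\le DA(\xi)\le(p-1)\big(|\xi|^{p-2}+\varepsilon\big)I .
\]
Fix $\eta\in C_c^\infty(B)$ and a unit vector $e$. For small $t\ne0$, the
difference quotient $v=(h(\cdot+te)-h)/t$ solves
$\operatorname{div}(M\nabla v)=0$ near the support of $\eta$, where
\[
  M(x)=\int_0^1DA\big((1-s)\nabla h(x)+s\nabla h(x+te)\big)\,ds .
\]
Testing with $\eta^2v$ and using the Cauchy--Schwarz inequality for $M$, we
obtain
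\[
  \varepsilon\int\eta^2|\nabla v|^2\le\int\eta^2M\nabla v\cdot\nabla v
  \le4\int v^2M\nabla\eta\cdot\nabla\eta .
\]
The right side stays bounded as $t\to0$, because on the support of $\eta$ the
functions $v$ and $M$ are bounded in $L^p$ and $L^{p/(p-2)}$, respectively.
Hence $h\in W^{2,2}_\loc(B)$.

\emph{Quasiregularity.} By Sobolev's embedding in the plane,
$\nabla h\in L^m_\loc$ for all $m<\infty$. So $DA(\nabla h)D^2h$ is locally
integrable, and the chain rule applies in \eqref{reg}. After division by
$|\nabla h|^{p-2}+\varepsilon$, it gives, a.e.\ in $B$,
\[
  \Delta h+\sigma\,D^2h\,\nu\cdot\nu=0,\qquad
  \sigma=\frac{(p-2)|\nabla h|^{p-2}}{|\nabla h|^{p-2}+\varepsilon}\in[0,p-2],
\]
where $\nu$ is a unit vector with $\nabla h=|\nabla h|\nu$. Viewing $\nu$ as a
complex number, we have
$D^2h\,\nu\cdot\nu=2h_{z\zb}+2\operatorname{Re}(\nu^2h_{zz})$, while
$\Delta h=4h_{z\zb}$. Thus
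\[
  (2+\sigma)\,h_{z\zb}=-\sigma\operatorname{Re}(\nu^2h_{zz}),
\]
and \eqref{qr} follows from $\sigma/(2+\sigma)\le(p-2)/p$.
\end{proof}

Before iterating, we normalize. Unless $u=0$, we may divide $u$ by
$N=\|f\|_\infty^{\alpha}+\|u\|_{L^p(B_1)}$ and $f$ by $N^{p-1}$. It is thus
enough to bound $\|u\|_{C^{p'}(B_{1/2})}$ by $C$ when
\begin{equation}\label{norm}
  \|f\|_{L^\infty(B_1)}\le1,\qquad\|u\|_{L^p(B_1)}\le1 .
\end{equation}
In this case, test \eqref{eq} with $\eta^pu$, where $\eta\in C^\infty_c(B_1)$,
$0\le\eta\le1$ and $\eta=1$ in $B_{3/4}$. By Young's inequality,
\[
  \int\eta^p|\nabla u|^p\le
  \int|fu|+p\int(\eta|\nabla u|)^{p-1}|u||\nabla\eta|
  \le C+\frac12\int\eta^p|\nabla u|^p,
\]
and hence
\begin{equation}\label{energy}
  \|\nabla u\|_{B_{3/4}}\le C .
\end{equation}

\section{Analysis of the gradient oscillation}\label{s:iter}

The two previous sections combine into an estimate that holds at every point,
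whether or not the gradient vanishes there.

\begin{proposition}\label{osc}
If $u\in W^{1,p}(B_1)$ is a weak solution of \eqref{eq} and \eqref{norm} holds,
then
\[
  \omega(u,B_r(x))\le Cr^\alpha,\qquad x\in B_{1/2},\quad0<r\le\tfrac14 .
\]
\end{proposition}

\begin{proof}
By \eqref{gap}, we can fix $\lambda\in(0,\frac12]$, depending only on $p$, such
that $C_1\lambda^\beta\le\frac12\lambda^\alpha$. Let $B=B_r(x)$ and take $h$
from Lemma \ref{repl}. Proposition \ref{decay} and \eqref{close} give
\begin{align*}
  \omega(u,\lambda B)
  &\le\omega(h,\lambda B)+\lambda^{-1}\|\nabla u-\nabla h\|_B\\
  &\le\tfrac12\lambda^\alpha\omega(h,B)+Cr^\alpha
  \le\tfrac12\lambda^\alpha\omega(u,B)+Cr^\alpha .
\end{align*}
In terms of $\Phi(r)=r^{-\alpha}\omega(u,B_r(x))$, this says that
\[
  \Phi(\lambda r)\le\tfrac12\Phi(r)+C_2,\qquad0<r\le\tfrac14 .
\]
By \eqref{energy}, $\Phi\le C_3$ on $[\frac\lambda4,\frac14]$. By induction,
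$\Phi\le\max\{C_3,2C_2\}$ on $[\frac{\lambda^j}4,\frac14]$ for every $j\ge1$.
\end{proof}

Theorem \ref{main} now follows by Campanato's argument \cite{Cam}, which we
recall. Let $x,y\in B_{1/2}$ be Lebesgue points of $\nabla u$, and let $q(x,r)$
be the mean of $\nabla u$ over $B_r(x)$. If $r\le\frac14$ and
$B_{r/2}(y)\subset B_r(x)$, then
\begin{equation}\label{means}
  |q(y,r/2)-q(x,r)|\le2\,\omega(u,B_r(x))\le Cr^\alpha .
\end{equation}
Taking $y=x$ and summing over the radii $2^{-j}r$, we get
\begin{equation}\label{point}
  |\nabla u(x)-q(x,r)|\le Cr^\alpha,\qquad 0<r\le\tfrac14 .
\end{equation}
For $r=\frac14$, this and \eqref{energy} give $|\nabla u(x)|\le C$. If
$0<|x-y|\le\frac18$, then \eqref{means} and \eqref{point}, with $r=2|x-y|$ at
$x$ and radius $r/2$ at $y$, give
\[
  |\nabla u(x)-\nabla u(y)|\le C|x-y|^\alpha .
\]
For $|x-y|>\frac18$, the same inequality follows from the bound on
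$|\nabla u|$. So $u$ has a representative in $C^{1,\alpha}(B_{1/2})$, with
$\|\nabla u\|_{C^{0,\alpha}(B_{1/2})}\le C$. Finally, the gradient bound and
\eqref{norm} give $\sup_{B_{1/2}}|u|\le C$. This proves Theorem \ref{main}.
\hfill$\square$

\end{document}
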